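\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip,natbib,pgfplots}
\pgfplotsset{compat=newest}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator\supp{supp}
\newcommand{\hphi}{\hat\varphi}
\newcommand{\hpsi}{\hat\psi}

\begin{document}
\title{Chattering in Maxmin and Competitive Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sender wants Receiver to prefer her proposal to an outside option, and guards against any information he may have about that option. Equivalently, two players choose mean-preserving contractions of different priors, and the higher draw wins. For smooth unimodal priors, I classify the solution and show that it is essentially unique. With identical priors, the players are known to reveal low states and garble one upper interval. I show that this structure is not robust. Whenever the players reveal a common interval of states, the unique equilibrium generically has infinitely many garbled intervals, and this occurs on an open set of priors. The two players' thresholds alternate and accumulate geometrically with ratio $\rho=2.2966\ldots$, which does not depend on the priors. An asymmetry of size $\varepsilon$ produces a cascade of width of order $\sqrt\varepsilon$. With more senders, equilibria near the symmetric one also generically have infinitely many garbled intervals.

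\medskip\noindent\emph{JEL Classification:} C72, D81, D82, D83
\end{abstract}
\maketitle

\section{Introduction}

A firm is designing a public test of its product. Customers will buy if they expect the product to be better than a rival's. The firm knows the distribution of the rival's quality, but it does not know what customers have learned about the rival. Which test guarantees the largest market share? If the two qualities have the same unimodal distribution, the answer is simple: reveal every quality below a cutoff, and garble the rest into a uniform distribution of posterior means. Does a rule of this kind remain optimal when the products are only approximately alike?

\citet{SG2021} observes that maxmin persuasion problems of this type are \emph{MPC games}. Each player chooses a mean-preserving contraction of a given distribution, and the higher draw wins. In his model the adversary is restricted only by a mean, and the solutions he finds are uniform distributions with at most one atom. I study the game in which both players have continuous priors and these priors differ. This is also the basic model of competitive persuasion by two asymmetric senders.

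I first classify the solution for all smooth unimodal priors (Proposition \ref{prop:class}). Each player has a set of thresholds, and her signal always reveals on which side of each threshold her state lies. The two players' thresholds alternate. Between consecutive thresholds, the distributions of posterior means are linear.

The main result (Theorem \ref{thm:main}) is that the list of thresholds is robustly infinite. The pairs of priors for which both players reveal a common interval $[0,c]$ form an open set. On an open and dense subset of it, the unique equilibrium has infinitely many thresholds $z_1>z_2>\cdots$ decreasing to $c$, and
\begin{equation}\label{eq:rho}
\frac{z_n-c}{z_{n+1}-c}\longrightarrow\rho=\frac{1+\sqrt3+\sqrt{2\sqrt3}}{2}=2.2966\ldots
\end{equation}
The constant is the same for all such priors. The result applies, for instance, to any two distinct Beta priors close to a given one with parameters above $1$. Thus a static problem with two actions and analytic densities can have a unique optimal signal with infinitely many pieces.

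This cascade is large relative to the asymmetry that causes it: its width is proportional to the square root of the asymmetry (Proposition \ref{prop:sqrt}). The same ratio governs cascades under multimodal priors (Proposition \ref{prop:multi}). With three or more senders, the symmetric equilibrium cannot be approximated by finite equilibria of generic asymmetric games (Proposition \ref{prop:N}).

\section{Related Literature}

The model belongs to the literature on Bayesian persuasion \citep{KG2011}. \citet{KMZL2017} study a Receiver whose private cutoff has a known distribution. \citet{HW2021} and \citet{DP2022} consider a Sender who guards against Receiver's outside information about the state. Here his outside information concerns his alternative. The starting point is \citet{SG2021}, whose ambiguity set consists of the contractions of a distribution on $\{0,1\}$. I replace that distribution with a continuous one.

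MPC games in which only means are constrained are solved by \citet{BC1980}, \citet{M1993}, \citet{BC2015} and \citet{H2016}; see also \citet{AK2020}. \citet{HKB2019} characterize the symmetric equilibrium for a common continuous prior. It consists of finitely many intervals of revelation and garbling, and it is my benchmark.

The closest work is \citet{DTWZ2024}, who allow asymmetric priors. They establish existence, give necessary and sufficient conditions for equilibrium, and apply them to two-sender games. Proposition \ref{prop:env} is a zero-sum version of such conditions, based on the price functions of \citet{DM2019}. I claim no priority for it, or for the observation that two senders' binding constraints alternate. My contribution is to determine when the alternation is infinite, to show that this case is robust, and to find its universal form. To my knowledge these results are new.

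In optimal control, an accumulation of infinitely many switches is called chattering \citep{F1960,ZB1994}. The nearest analogue is \citet{R1980}, where a third-order state constraint is touched at a geometric sequence of times. In my model the third-order structure comes from the game, and the constraint that is touched alternates between the players.

\section{Model}
\subsection{Setup and Preferences}

Sender's proposal has quality $\omega\sim F$, and Receiver's outside option has an independent quality with distribution $H$. Both cdfs are continuous and strictly increasing on $[0,1]$. Sender commits to a signal about $\omega$, which induces a posterior mean $X$. Nature chooses a signal about the outside option, which induces an independent posterior mean $Y$. Receiver accepts the proposal if $X>Y$, and Sender maximizes the probability of acceptance.

\subsection{The Maxmin Persuasion Problem}

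A cdf $G$ is the distribution of some posterior mean of $\omega$ if and only if it is a mean-preserving contraction of $F$ \citep{B1953,S1965}. This means that the \emph{slack} $\int_x^1(G-F)$ is nonnegative for all $x$ and zero at $x=0$. Equivalently, $\int p\,dG\le\int p\,dF$ for every continuous convex $p$. Let $\mathcal G$ and $\mathcal T$ be the sets of contractions of $F$ and $H$. Sender solves
\[
v=\max_{G\in\mathcal G}\ \min_{T\in\mathcal T}\ \Pr(X>Y),\qquad X\sim G,\quad Y\sim T .
\]
The tie-breaking rule does not matter (Lemma \ref{lm:ties}). Saddle points of this problem are therefore the Nash equilibria of the game between two competing senders.

A \emph{cell} of $G$ is a maximal open interval on which its slack is positive. At a zero $x$ of the slack, Jensen's inequality for $(\omega-x)_+$ holds with equality, so any signal inducing $G$ reveals whether $\omega>x$. Such a signal garbles states within each cell and reveals the states outside the cells.

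\subsection{Envelopes}

An \emph{envelope} for $F$ is a continuous, convex, nondecreasing function $\varphi:[0,1]\to[0,\infty)$ such that $\hphi=\min\{\varphi,1\}$ satisfies
\[
D(x):=\int_x^1(\hphi-F)\ge0\quad\text{for all }x .
\]
This forces $\varphi(1)\ge1$, so $\hphi$ is a cdf whose only possible atom is at $0$. Define an envelope $\psi$ for $H$ in the same way, with $E(x)=\int_x^1(\hpsi-H)$. Let $\mu=\varphi''$ and $\nu=\psi''$, as measures on $[0,1)$, where the slope at $0$ counts as an atom at $0$.

\begin{proposition}\label{prop:env}
\leavevmode
\begin{enumerate}
\item[(i)] A saddle point exists, and $v=\min_\psi\int\psi\,dF=1-\min_\varphi\int\varphi\,dH$, where the minima are over envelopes. Call the minimizers \emph{optimal}.
\item[(ii)] Envelopes $\varphi$ and $\psi$ are both optimal if and only if $\varphi(0)\psi(0)=0$, both first reach $1$ at the same point $b$, and
\begin{equation}\label{eq:comp}
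\supp\mu\subseteq\{E=0\},\qquad\supp\nu\subseteq\{D=0\}.
\end{equation}
\item[(iii)] $G\in\mathcal G$ is optimal if and only if $G\le\varphi$ for an optimal $\varphi$. In that case $G=\hphi$ on $[x,1]$ for every zero $x$ of $D$. One optimal choice is $G_\varphi=\hphi\cdot\mathbf 1_{[\ell,1]}$, where $\int_0^\ell\hphi=D(0)$. The same holds for Nature.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix A2.\end{proof}

Condition \eqref{eq:comp} says that a player's envelope can bend only where her \emph{opponent's} constraint binds. Given an optimal pair, define the contact sets
\[
A=\{x\in[0,b]:D(x)=0\},\qquad B=\{x\in[0,b]:E(x)=0\},\qquad C=A\cap B .
\]

\section{The Unimodal Setting}\label{sec:uni}

Call $F$ \emph{unimodal} if it has a density $f$ that is continuous on $[0,1]$ and continuously differentiable on $(0,1)$, with $f'>0$ on $(0,m_F)$ and $f'<0$ on $(m_F,1)$ for some $m_F\in(0,1)$. In this section $F$ and $H$ are unimodal, with densities $f$ and $h$. Priors \emph{converge} if their densities converge uniformly and the derivatives converge locally uniformly on $(0,1)$. Write $M_F(x)=\mathbb E[\omega-x\mid\omega>x]$, so that $\pi=M_F(0)$ is the mean of $F$.

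\subsection{Optimal Distributions}

\begin{proposition}\label{prop:class}
The optimal envelopes are unique, and $b<1$. The points of $(A\cup B)\setminus C$ form a list of \emph{thresholds} $z_1>z_2>\cdots$ that belong alternately to $A$ and $B$. Exactly one of the following holds.
\begin{itemize}
\item \emph{Finite ladder:} $C$ is empty, and the list is finite with at least two entries.
\item \emph{Synchronized solution:} $C=[0,c]$, and the list is empty.
\item \emph{Cascade:} $C=[0,c]$, the list is infinite, and $z_n\downarrow c$.
\end{itemize}
In the last two cases $(\hphi,\hpsi)$ is the only saddle point, and both players reveal all states in $[0,c]$. If $c>0$, then $c<\min\{m_F,m_H\}$.
\end{proposition}
\begin{proof}See Appendix B2.\end{proof}

The thresholds determine the signal between them. Let $x<y<x'$ be consecutive thresholds with $x,x'\in A$. Then $(x,x')$ is one of Sender's cells. Her distribution agrees with $F$ at $x$ and $x'$, and is linear on either side of Nature's threshold $y$. Preserving the mean of the cell gives
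\[
\varphi(y)=\frac{2\int_x^{x'}F-(y-x)F(x)-(x'-y)F(x')}{x'-x}.
\]
In a ladder with two thresholds and $z_1\in A$, the distribution $G_\varphi$ is uniform apart from a possible atom at the bottom of its support. This is the shape found by \citet{SG2021}.

The reason for the trichotomy is a regress. A player's constraint can bind at two points only if her envelope bends between them. By \eqref{eq:comp}, her opponent's constraint must then bind between them. So if both constraints bind at $c$, there is no lowest threshold above $c$. Either there are no thresholds or there are infinitely many.

\subsection{Symmetric Priors}

The next result recovers the two-sender solution of \citet{HKB2019} and shows how special it is.

\begin{corollary}\label{cor:sync}
If $H=F$, the solution is synchronized; denote it by $\varphi_F,c_F,b_F$. If $f(0)<1/(2\pi)$, then $c_F>0$. A pair $(F,H)$ is synchronized if and only if $(c_F,b_F)=(c_H,b_H)$. In a synchronized solution with $c>0$,
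\begin{equation}\label{eq:sync}
\frac{1-F(c)}{f(c)}=2M_F(c)=b-c=2M_H(c)=\frac{1-H(c)}{h(c)} .
\end{equation}
\end{corollary}
\begin{proof}See Appendix B2.\end{proof}

\subsection{Cascades}

Let $\mathcal O$ be the set of unimodal pairs for which $C=[0,c]$ with $c>0$. The number $\rho$ in \eqref{eq:rho} is the largest real root of $\rho^4-2\rho^3-2\rho+1=0$.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(i)] $\mathcal O$ is open, and it contains $(F,F)$ whenever $f(0)<1/(2\pi)$.
\item[(ii)] A pair in $\mathcal O$ has a cascade if and only if $(c_F,b_F)\ne(c_H,b_H)$. These pairs form an open and dense subset of $\mathcal O$. For each of them, both players have infinitely many cells in the unique equilibrium.
\item[(iii)] For each such pair, $(z_n-c)/(z_{n+1}-c)\to\rho$. Along Sender's thresholds,
\[
\frac{\varphi'(z_n)-f(c)}{f(z_n)-f(c)}\longrightarrow\frac{3+\sqrt3}{6},
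\]
and the same holds for Nature.
\end{enumerate}
\end{theorem}
\begin{proof}See Appendices B3 and B4.\end{proof}

Figure \ref{fig:cascade} shows the limiting pattern. The key estimate is that, where $f'$ and $h'$ are positive and nearly constant, each gap between thresholds is at least $3/2$ times the gap below it. Near a symmetric pair all gaps must be short. A geometric sequence of short gaps cannot cover the interval that is revealed in the symmetric game, so the thresholds must accumulate at an interior point. Successive gap ratios then satisfy a contracting recurrence whose fixed point is $\rho$.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{axis}[width=10cm,height=6.5cm,axis lines=left,xmin=0,xmax=1.05,ymin=0,ymax=1.05,
xtick={0,0.1896,0.4354,1},xticklabels={$c$,$z_{n+2}$,$z_{n+1}$,$z_n$},ytick=\empty]
\addplot[gray,thick] coordinates {(0,0) (1,1)};
\addplot[blue,very thick,const plot] coordinates
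{(0.003,0.0054) (0.0157,0.0283) (0.0826,0.1495) (0.4354,0.7887) (1,0.7887)};
\addplot[orange,very thick,dashed,const plot] coordinates
{(0.0068,0.0123) (0.0359,0.0651) (0.1896,0.3434) (1,0.3434)};
\end{axis}
\end{tikzpicture}
\caption{Densities of posterior means near $c$ for Sender (solid blue) and Nature (dashed orange), with $z_n\in A$. Each is rescaled so that the player's prior density is the gray line.}
\label{fig:cascade}
\end{figure}

In standard parametric families, every small asymmetry has this effect.

\begin{corollary}\label{cor:beta}
Let $F_0$ be a Beta distribution with both parameters above $1$, or a normal distribution truncated to $[0,1]$ with an interior mode and $f_0(0)<1/(2M_{F_0}(0))$. Any two distinct members of the same family that are sufficiently close to $F_0$ generate a cascade with ratio $\rho$.
\end{corollary}
\begin{proof}See Appendix B5.\end{proof}

\subsection{The Width of the Cascade}

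\begin{proposition}\label{prop:sqrt}
Let $c_F>0$, and let $(F_k,H_k)\to(F,F)$ be pairs that are not synchronized. For large $k$ they have cascades, whose endpoints $c$ and $z_1$ tend to $c_F$ and satisfy
\[
(z_1-c)^2=\big(2(3+\sqrt3)+o(1)\big)\,\frac{f(c_F)}{f'(c_F)}\,\big|M_{F_k}(z_1)-M_{H_k}(z_1)\big| .
\]
The top threshold $z_1$ belongs to the player with the smaller value of $M(z_1)$.
\end{proposition}
\begin{proof}See Appendix B5.\end{proof}

For the Beta$(2,2)$ prior, $c_F=(\sqrt3-1)/2$ and $f(c_F)/f'(c_F)=\sqrt3/2$. If the conditional means differ by $\varepsilon$, the leading term of the width is $2.86\sqrt\varepsilon$. At $\varepsilon=0.001$ this term is $0.09$.

\section{Extensions}\label{sec:ext}

\subsection{Multimodal Priors}

Without unimodality I do not claim uniqueness. However, cascades remain the only way in which thresholds can accumulate.

\begin{proposition}\label{prop:multi}
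Let $f,h$ be continuous on $[0,1]$ and continuously differentiable on $(0,1)$, and let $f',h'$ have finitely many zeros. For any optimal pair, $A\cup B$ consists of finitely many intervals contained in $C$, finitely many points, and finitely many infinite decreasing sequences. Each sequence alternates between $A$ and $B$ and converges to a point $c\in C$. If $c>0$ and $f'(c)h'(c)\ne0$, it satisfies \eqref{eq:rho}.
\end{proposition}
\begin{proof}See Appendix C1.\end{proof}

\subsection{More Senders}

Suppose $N\ge3$ senders choose contractions of priors $F_1,\dots,F_N$. The highest of the independent draws wins, and ties are split evenly. Fix $F$ with a positive, continuously differentiable density on $(0,1)$. Assume its symmetric equilibrium $G^*$ has the following form from \citet{HKB2019}. For some $0<c_*<b_*<1$, we have $G^*=F$ on $[0,c_*]$ and $(F^{N-1})''>0$ on $(0,c_*]$. On $[c_*,b_*]$, the function $(G^*)^{N-1}$ is the tangent to $F^{N-1}$ at $c_*$, and it reaches $1$ at $b_*$. The only cell of $G^*$ is $(c_*,1)$.

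\begin{proposition}\label{prop:N}
Consider a sequence of games whose prior densities are positive on $(0,1)$ and converge to $f$ locally in $C^1$. Take equilibria in which every sender's distribution converges weakly to $G^*$. Far enough along the sequence, either some sender has infinitely many cells, or there is $(c,b)$, tending to $(c_*,b_*)$, such that for every $i$
\begin{equation}\label{eq:N}
\tau_i(b)=1,\qquad 1-b+\int_c^b\frac{(\tau_1\cdots\tau_N)^{1/(N-1)}}{\tau_i}=\int_c^1F_i .
\end{equation}
Here $\tau_i$ is the tangent line to $\prod_{j\ne i}F_j$ at $c$.
\end{proposition}
\begin{proof}See Appendix C2.\end{proof}

System \eqref{eq:N} has $2N$ equations in two unknowns, and it is generically unsolvable. To see this, perturb each density on a compact subset of $(b_*,1)$ so that its mean changes by $t_i$. This changes only the last integral in \eqref{eq:N}, by $-t_i$. The vectors $t\in\mathbb R^N$ for which a solution near $(c_*,b_*)$ exists lie in a $C^1$ image of a planar set, which has measure zero.

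Proposition \ref{prop:N} is weaker than the two-player result. It concerns only equilibria near $G^*$, and I do not prove that nearby games must have such equilibria. It also does not identify a limiting ratio.

\section{Conclusion}

Uniform garbling is the basic tool of robust and competitive persuasion. When both sides have continuous priors, it still describes each piece of the optimal signal. The number of pieces, however, is not stable: a generic small asymmetry replaces the single cutoff of the symmetric solution with an infinite, asymptotically self-similar sequence. A search restricted to finitely many intervals will therefore miss the equilibrium on an open set of priors. Two questions remain open here: an explicit description of the boundary of $\mathcal O$, and the shape of the cascade with three or more senders.

\section*{Appendix A: Proofs for Section 3}
\subsection*{A1: Compactness, Duality and Ties}

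I use the following case of Theorem 2 of \citet{F1953}. Let $L(x,y)$ be real-valued and affine in each variable on a product of convex sets. If the first set is compact Hausdorff and $L$ is lower semicontinuous in $x$, then $\min_x\sup_yL=\sup_y\min_xL$. The lemmas below also hold with the players exchanged.

\begin{lemma}\label{lm:compact}
Let $H_k\to H$ uniformly. Let $\varphi_k\ge0$ be continuous, convex and nondecreasing, with $\int\varphi_k\,dH_k$ bounded. A subsequence converges locally uniformly on $[0,1)$ to some $\varphi^*$, and $\int\varphi^*dH$ is at most the lower limit of these integrals along the subsequence. Moreover, there is a continuous, convex, nondecreasing $\varphi$ on $[0,1]$ with $\varphi\le\varphi^*$ and $\min\{\varphi,1\}=\min\{\varphi^*,1\}$ on $[0,1)$.
\end{lemma}
\begin{proof}
We have $\varphi_k(x)(1-H_k(x))\le\int\varphi_k\,dH_k$. So for large $k$ the $\varphi_k$ are uniformly bounded on each $[0,x]$ with $x<1$. Being convex and nondecreasing, they are also uniformly Lipschitz there. This gives the subsequence. The integrals over $[0,x]$ converge, and letting $x\uparrow1$ gives the inequality. If $\varphi^*\le1$, extend it to $1$ by continuity. Otherwise replace it by a tangent line to the right of a point where it exceeds $1$.
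\end{proof}

\begin{lemma}\label{lm:dual}
If the cdf $G$ has no atom at $1$, then $\max_{T\in\mathcal T}\int G\,dT=\min\int\varphi\,dH$, where the minimum is over continuous, convex, nondecreasing $\varphi\ge G$.
\end{lemma}
\begin{proof}
Let $L(T,\varphi)=\int(G-\varphi)\,dT+\int\varphi\,dH$, where $T$ is any distribution on $[0,1]$ and $\varphi$ is continuous and convex. It is upper semicontinuous in $T$. Its infimum over $\varphi$ is $\int G\,dT$ if $T\in\mathcal T$, and $-\infty$ otherwise. Its maximum over $T$ is $\max(G-\varphi)+\int\varphi\,dH$, which is unchanged when a constant is added to $\varphi$. Fan's theorem, applied to $-L$, gives the claim with an infimum over convex $\varphi\ge G$. Replacing $\varphi(x)$ by $\min_{y\ge x}\varphi(y)$ makes $\varphi$ nondecreasing. Lemma \ref{lm:compact} then gives a minimizer, which satisfies $\varphi(1)\ge G(1-)=1$.
\end{proof}

No element of $\mathcal G$ has an atom at $1$, since $\int_x^1(1-G)\le\int_x^1(1-F)=o(1-x)$.

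\begin{lemma}\label{lm:ties}
For any distribution of $Y$, $\ \sup_{G\in\mathcal G}\Pr(X>Y)=\max_{G\in\mathcal G}\Pr(X\ge Y)$.
\end{lemma}
\begin{proof}
The maximum exists by compactness and upper semicontinuity. Realize a maximizer as $X=\mathbb E[\omega\mid X]$. Ties have positive probability only at atoms of $G$. Conditional on such an atom $x$, the state is atomless. Refine the signal by separating the lowest $\delta$-fraction of those states. The remaining states have posterior mean strictly above $x$. Doing this at every atom gives $X'$ with $\Pr(X'>Y)\ge\Pr(X\ge Y)-\delta$.
\end{proof}

\subsection*{A2: Proof of Proposition \ref{prop:env}}

Any continuous, convex, nondecreasing majorant of some $G\in\mathcal G$ is an envelope. Conversely, let $\varphi$ be an envelope. Since $0\le D(0)<\int_0^1\hphi$, the number $\ell$ in (iii) exists. The slack of $G_\varphi$ is $D(x)$ for $x\ge\ell$ and $\int_0^xF$ for $x\le\ell$. Hence $G_\varphi\in\mathcal G$ and $G_\varphi\le\varphi$.

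Now $\Pr(X>Y)=1-\int G\,dT$ and $\Pr(X\ge Y)=\int T\,dG$. By Lemma \ref{lm:dual},
\[
\sup_G\min_T\Pr(X>Y)=1-\inf_\varphi\int\varphi\,dH,\qquad
\inf_T\max_G\Pr(X\ge Y)=\inf_\psi\int\psi\,dF .
\]
The left sides are equal by Fan's theorem and Lemma \ref{lm:ties}. The infima over envelopes are attained by Lemma \ref{lm:compact}, since $D\ge0$ is preserved in the limit. For minimizers $\varphi$ and $\psi$, the distribution $G_\varphi$ guarantees $\Pr(X>Y)\ge v$, and its analogue for Nature guarantees $\Pr(X\ge Y)\le v$. This proves (i). Both minima are positive, so $0<v<1$.

The first claim of (iii) follows from Lemma \ref{lm:dual}. If $G\le\varphi$ and $D(x)=0$, then $0\le\int_x^1(G-F)\le D(x)=0$. So $G=\hphi$ on $[x,1]$ by right-continuity.

For (ii), write $\psi(x)=\psi(0)+\int(x-t)_+\,d\nu(t)$. This gives
$\int\psi\,dF=\int\psi\,d\hphi+\int D\,d\nu$, and similarly for $\varphi$. Also $\int\hpsi\,d\hphi+\int\hphi\,d\hpsi=1+\hphi(0)\hpsi(0)$. Therefore
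\begin{multline*}
\int\psi\,dF+\int\varphi\,dH-1=\hphi(0)\hpsi(0)+\int(\psi-1)_+\,d\hphi+\int(\varphi-1)_+\,d\hpsi\\
+\int D\,d\nu+\int E\,d\mu .
\end{multline*}
By (i), the pair is optimal if and only if all five nonnegative terms vanish. The conditions in (ii) make them vanish. Conversely, for an optimal pair $\varphi(0),\psi(0)<1$, because $0<v<1$. By convexity, each envelope then exceeds $1$ to the right of the point where it first reaches $1$. If these two points differed, the second or third term would be positive. The other three terms give the remaining conditions. \qed

\section*{Appendix B: Proofs for Section \ref{sec:uni}}
\subsection*{B1: Properties of the Contact Sets}

Fix an optimal pair and let $Z=A\cup B$. Each statement about $D$ has a counterpart for $E$.

The function $D$ is $C^1$, with $D'=F-\hphi$. On $(0,b)$ we have $D''=f-\varphi'$ and $D'''=f'-\mu$. Since $D>0$ on $[b,1)$, condition \eqref{eq:comp} reads $\supp\mu\subseteq B$ and $\supp\nu\subseteq A$. Both sets are nonempty, because neither envelope is constant.

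At each $x\in A$ we have $D'(x)=0$, and the one-sided values of $D''$ are nonnegative. This includes $x=0$, since $D'(0)=-\varphi(0)\le0$. It also includes $x=1$, which lies in $A$ if and only if $b=1$.

\begin{lemma}\label{lm:sep}
Let $x<x'$ be points of $A$.
\begin{enumerate}
\item[(a)] If $f$ is strictly quasiconcave on $[x,x']$, then $B$ meets $(x,x')$.
\item[(b)] $f$ is not strictly decreasing on $[x,x']$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $B$ misses $(x,x')$, then $\varphi'$ is a constant $g$ there, with $f(x)\ge g$ and $f(x')\ge g$. Strict quasiconcavity gives $D''>0$ on $(x,x')$. If instead $f$ is strictly decreasing, then so is $D''$, and $D''(x'-)\ge0$ again gives $D''>0$. Both conclusions contradict $D'(x)=D'(x')=0$.
\end{proof}

\begin{lemma}\label{lm:lyap}
On $(0,b)$, the function $W=ED''-D'E'+DE''$ is continuous, with $W'=f'E+h'D$ and $W(0+)=f(0)E(0)+h(0)D(0)$.
\end{lemma}
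\begin{proof}
The functions $D''$ and $E''$ have locally bounded variation. In the product rule the terms $E'D''$ and $D'E''$ cancel, leaving
\[
dW=E\,(f'dx-d\mu)+D\,(h'dx-d\nu).
\]
By \eqref{eq:comp}, $E\,d\mu=D\,d\nu=0$. Finally,
\[
W(0+)=E(0)\big(f(0)-\mu\{0\}\big)-\varphi(0)\psi(0)+D(0)\big(h(0)-\nu\{0\}\big),
\]
and Proposition \ref{prop:env}(ii) removes the three unwanted terms.
\end{proof}

\subsection*{B2: Proofs of Proposition \ref{prop:class} and Corollary \ref{cor:sync}}

\emph{The common contact set.} Let $m=\min\{m_F,m_H\}$. By Lemma \ref{lm:sep}(a), a point of $B$ lies strictly between any two points of $A$, and conversely. So every accumulation point of $Z$ lies in $C$. By part (b), one of $A$ and $B$ has at most one point in $[m,1]$. Hence $Z\cap[m,1]$ is finite.

Let $x\in C$ with $x>0$. If $Z$ missed $[0,x)$, both envelopes would be constant on $[0,x]$. Then $\varphi(0)\psi(0)=F(x)H(x)>0$, which is false. So $Z\cap[0,x)$ is nonempty. By Lemma \ref{lm:sep}(a) it has no largest element, so $Z$ accumulates at $x$ from the left. Thus $x\le m$. In particular $1\notin C$, so $b<1$.

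Now $W(x)=0$, while $W(0+)\ge0$ and $f',h'>0$ on $(0,x)$. Lemma \ref{lm:lyap} forces $D=E=0$ on $[0,x]$. So $C$ is empty or equals $[0,c]$ with $c\le m$. If $c>0$, then $\varphi'(c+)\ge\varphi'(c-)=f(c)$. If $c$ were equal to $m_F$, this would make $D''<0$ to the right of $c$, contradicting $D\ge0$. The same applies to $m_H$, so $c<m$.

\emph{The thresholds.} The points of $Z\setminus C$ can accumulate only at $c$, and they alternate by Lemma \ref{lm:sep}(a). If $C$ is empty, there are finitely many, with at least one in each of $A$ and $B$. If $C=[0,c]$, Lemma \ref{lm:sep}(a) applied to $c$ and any threshold produces a lower threshold. So the list is empty or decreases to $c$.

\emph{Uniqueness.} Let $\varphi_1,\varphi_2$ and $\psi$ be optimal. All three first reach $1$ at the same $b$. Hence $\varphi=(\varphi_1+\varphi_2)/2$ is an optimal envelope whose slack is the average of the two slacks. Let $A,B$ be the contact sets of $(\varphi,\psi)$, and let $\Delta=\varphi_1-\varphi_2$. Both slacks vanish on $A$, and $\Delta$ bends only on $B$.

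The function $\Delta$ vanishes on $A\cup\{b\}$. Consider a component $(x,x')$ of $[\min A,b]\setminus(A\cup\{b\})$. It contains at most one point of $B$, so $\Delta$ has at most one kink there. Also $\Delta(x)=\Delta(x')=0$ and $\int_x^{x'}\Delta=0$. Therefore $\Delta=0$ on $[x,x']$. So $\Delta=0$ on $[\min A,b]$, and hence on $[\min A,1]$, because $\Delta$ is affine beyond $\max B<b$.

Suppose $x=\min A>0$. Then $C$ is empty, so $x\notin B$, and $B\cap[0,x)$ has at most one point $y$. Set $y=0$ if it has none. On $[y,x]$, the function $\Delta$ continues its affine piece at $x$, so it is zero. On $[0,y]$ it is constant. Thus $\Delta=0$ everywhere. The argument for $\psi$ is the same.

If $C$ is nonempty, then $D(0)=E(0)=0$, and Proposition \ref{prop:env}(iii) shows that $(\hphi,\hpsi)$ is the only saddle point. On $C$ we have $D'=E'=0$, so both players reveal those states. \qed

\emph{Proof of Corollary \ref{cor:sync}.} If $H=F$, uniqueness gives $\varphi=\psi$. Then $A=B$ and there are no thresholds.

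In any synchronized solution, $\hphi$ is linear on $[c,b]$, and $D(c)=D'(c)=0$ gives $b-c=2M_F(c)$. Also $D''(c+)\ge0$ gives $\varphi'(c+)\le f(c)$. If $c=0$, this says $f(0)\ge1/(2\pi)$. If $c>0$, convexity gives $\varphi'(c+)=f(c)$, and \eqref{eq:sync} follows.

If $(\varphi,\psi)$ is synchronized, then $(\varphi,\varphi)$ satisfies Proposition \ref{prop:env}(ii) for the priors $(F,F)$. So $\varphi=\varphi_F$, and likewise $\psi=\varphi_H$. Hence $(c_F,b_F)=(c,b)=(c_H,b_H)$. Conversely, if $(c_F,b_F)=(c_H,b_H)$, then $(\varphi_F,\varphi_H)$ satisfies those conditions for $(F,H)$. \qed

\subsection*{B3: The Recurrence for Gaps}

Write $d_n=z_n-z_{n+1}$, $r_n=d_n/d_{n+1}$ and $\theta=(3-\sqrt3)/6$. Since $\rho+1/\rho=1+\sqrt3$ and $\rho^3(\rho-2)=2\rho-1$, we have
\begin{equation}\label{eq:theta}
(\rho^2-1)(\rho-2)=4-\rho-\frac1\rho=6\theta,\qquad
\frac{\theta(\rho-1)}{\rho^2}+\frac{(\rho-1)^2}{2\rho^2}=\theta .
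\end{equation}

\begin{lemma}\label{lm:gap}
Let $J\subset(0,1)$ be an interval on which $|f'/\kappa_F-1|\le\varepsilon$ and $|h'/\kappa_H-1|\le\varepsilon$, where $\kappa_F,\kappa_H>0$ and $\varepsilon\le1/36$. Put $\alpha_n=D''(z_n)/\kappa_F$ if $z_n\in A$, and $\alpha_n=E''(z_n)/\kappa_H$ if $z_n\in B$.
\begin{enumerate}
\item[(a)] If $z_n,z_{n+2}\in J$, then $r_n\ge3/2$.
\item[(b)] In a cascade with $[c,z_K]\subseteq J$, for all $n\ge K$,
\[
r_n=\rho+O(\varepsilon),\qquad\frac{d_n}{z_n-c}=1-\frac1\rho+O(\varepsilon),\qquad\frac{\alpha_n}{z_n-c}=\theta+O(\varepsilon),
\]
with absolute implied constants.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $x=z_{n+2}$ and $x'=z_n$ lie in $A$; the other case is symmetric. Put $y=z_{n+1}$, $u=y-x$ and $w=x'-y$. The envelope $\varphi$ is affine near $x$ and near $x'$, and between them it bends only at $y$. For $j=1,2$ define
\[
I_j=\int_x^y\frac{f'(s)}{\kappa_F}(y-s)^j\,ds,\qquad I'_j=\int_y^{x'}\frac{f'(s)}{\kappa_F}(s-y)^j\,ds .
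\]
Expand $D$ from its double zeros $x$ and $x'$, and match $D$ and $D'$ at $y$:
\[
\alpha_{n+2}u^2+I_2=\alpha_nw^2-I'_2,\qquad\alpha_{n+2}u+I_1=-\alpha_nw+I'_1 .
\]
Solving,
\begin{align*}
u(u+w)\,\alpha_{n+2}&=w(I'_1-I_1)-I_2-I'_2,\\
w(u+w)\,\alpha_n&=u(I'_1-I_1)+I_2+I'_2 .
\end{align*}
If $f'\equiv\kappa_F$, the right sides equal $(u+w)^2(w-2u)/6$ and $(u+w)^2(2w-u)/6$. In general each differs from that value by at most $\varepsilon(u+w)^3$. With $\Psi(r)=(1+1/r)(2-1/r)$, this gives
\begin{align}
\big|6\alpha_{n+2}/d_{n+1}-(r_n+1)(r_n-2)\big|&\le6\varepsilon(1+r_n)^2,\label{eq:low}\\
\big|6\alpha_n/d_n-\Psi(r_n)\big|&\le6\varepsilon(1+1/r_n)^2.\label{eq:high}
\end{align}
Since $\alpha_{n+2}\ge0$, inequality \eqref{eq:low} gives $r_n\ge(2-6\varepsilon)/(1+6\varepsilon)\ge3/2$. This proves (a).

For (b), combine \eqref{eq:low} with \eqref{eq:high} at index $n+2$. Using (a), we obtain
\begin{equation}\label{eq:rec}
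\left|(r_n+1)(r_n-2)-\frac{\Psi(r_{n+2})}{r_{n+1}}\right|\le6\varepsilon\big[(1+r_n)^2+2\big].
\end{equation}
As $\Psi\le9/4$, this implies $(r_n+1)(5r_n-13)\le11$. So $r_n<4$, and the right side of \eqref{eq:rec} is $O(\varepsilon)$.

The quartic equation for $\rho$ says that $(\rho+1)(\rho-2)=\Psi(\rho)/\rho$. Subtracting this identity,
\[
(r_n-\rho)(r_n+\rho-1)=\frac{\Psi(r_{n+2})-\Psi(\rho)}{r_{n+1}}+\Psi(\rho)\,\frac{\rho-r_{n+1}}{\rho\,r_{n+1}}+O(\varepsilon).
\]
Let $S=\sup_{n\ge K}|r_n-\rho|$, which is finite. On $[3/2,\infty)$ we have $|\Psi'(r)|=|r-2|/r^3\le4/27$. Also $r_n+\rho-1\ge5/2$. Hence
\[
\tfrac52S\le\big(\tfrac8{81}+\tfrac34\big)S+O(\varepsilon),
\]
so $S=O(\varepsilon)$. Summing the gaps gives $z_n-c=d_n\big(\rho/(\rho-1)+O(\varepsilon)\big)$. The estimate for $\alpha_n$ follows from \eqref{eq:high} and \eqref{eq:theta}.
\end{proof}

\subsection*{B4: Proof of Theorem \ref{thm:main}}

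\begin{lemma}\label{lm:cont}
If unimodal pairs $(F_k,H_k)$ converge to a unimodal pair $(F,H)$, the optimal envelopes converge locally uniformly on $[0,1)$. The slacks converge uniformly, and $b_k\to b$.
\end{lemma}
\begin{proof}
We have $\int\varphi_k\,dH_k+\int\psi_k\,dF_k=1$. Along any subsequence, Lemma \ref{lm:compact} gives limits $\varphi^*,\psi^*$ with $\int\varphi^*dH+\int\psi^*dF\le1$. It also gives functions $\varphi\le\varphi^*$ and $\psi\le\psi^*$, which are envelopes for $F$ and $H$ by dominated convergence. By Proposition \ref{prop:env}(i), $\int\varphi\,dH+\int\psi\,dF\ge1$. So $\varphi=\varphi^*$ and $\psi=\psi^*$, and these are the unique optimal envelopes. The remaining claims follow because $\varphi$ crosses $1$ at $b<1$ with positive slope.
\end{proof}

\emph{Part (i).} Let $(F_k,H_k)\to(F,H)\in\mathcal O$ and fix $s\in(0,c)$. I show that $s\in C_k$ for all large $k$. This proves that $\mathcal O$ is open and that $\liminf c_k\ge c$.

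Since $f',h'>0$ on $(0,c)$, we can choose $s'\in(s,c)$ so that Lemma \ref{lm:gap}(a) applies to $(F_k,H_k)$ on $J=[s,s']$ for all large $k$. Let $\eta_k$ be the supremum of the lengths of subintervals of $J$ that miss $Z_k$. On such a subinterval $\varphi_k$ is affine. But $\varphi_k\to F$ uniformly on $J$, and $F$ is strictly convex there. So $\eta_k\to0$.

Suppose $s\notin C_k$. Then $C_k$ misses $J$, so $Z_k\cap J$ is a finite string of consecutive thresholds. Each gap in the string is at most $\eta_k$, and at most $2/3$ of the gap above it. The gaps therefore sum to at most $3\eta_k$. Adding the two end pieces gives $s'-s\le5\eta_k$, which is false for large $k$.

The claim about $(F,F)$ is in Corollary \ref{cor:sync}.

\emph{Part (ii).} The equivalence follows from Proposition \ref{prop:class} and Corollary \ref{cor:sync}.

For openness, suppose synchronized pairs converge to $(F,H)$. Their envelopes are $\varphi_{F_k}$ and $\varphi_{H_k}$. By Lemma \ref{lm:cont}, the optimal envelopes of $(F,H)$ are $\varphi_F$ and $\varphi_H$. Then $A$ and $B$ are intervals, so $(F,H)$ has no cascade.

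For density, let $(F,H)\in\mathcal O$ be synchronized. Choose a smooth function $g$ with compact support in $(m_H,1)$, with $\int g=0$ and $\int xg\ne0$. For small $t\ne0$, the density $h+tg$ defines a unimodal prior $H_t$, and $(F,H_t)\in\mathcal O$. Since $c_F=c<m_H$, we have $M_{H_t}(c_F)\ne M_H(c_F)=M_F(c_F)$. By \eqref{eq:sync}, the pair $(F,H_t)$ is not synchronized.

\emph{Part (iii).} We have $0<c<m$, so $f'(c),h'(c)>0$. Apply Lemma \ref{lm:gap}(b) with $\kappa_F=f'(c)$, $\kappa_H=h'(c)$ and $J=[c,z_K]$. As $K\to\infty$ we can let $\varepsilon\to0$, which gives the ratio $\rho$. For $z_n\in A$,
\[
\varphi'(z_n)=f(z_n)-\kappa_F\alpha_n=f(c)+\big(1-\theta+o(1)\big)f'(c)(z_n-c),
\]
and $1-\theta=(3+\sqrt3)/6$. \qed

\subsection*{B5: Proofs of Corollary \ref{cor:beta} and Proposition \ref{prop:sqrt}}

\emph{Proof of Corollary \ref{cor:beta}.} Pairs near $(F_0,F_0)$ lie in $\mathcal O$. Suppose such a pair of distinct priors were synchronized. By \eqref{eq:sync}, the two densities conditional on $[c,1]$ would agree at $c$ and have the same mean. Their difference is orthogonal to $1$ and $x$, so it has at least two zeros in $(c,1)$. Thus $h/f$ takes some value three times in $(0,1)$.

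In these families, $\log(h/f)$ is nonconstant and is either a polynomial of degree at most two or of the form $a_0+a_1\log x+a_2\log(1-x)$. Its derivative has at most one zero, so it takes no value three times. \qed

\emph{Proof of Proposition \ref{prop:sqrt}.} The proof of Theorem \ref{thm:main}(i) gives a cascade for large $k$, with $\liminf c\ge c_F$. The slack of $\varphi_F$ is positive on $(c_F,1)$, and $z_1<b_k\to b_F<1$. So Lemma \ref{lm:cont} gives $\limsup z_1\le c_F$. Lemma \ref{lm:gap}(b) therefore applies with $K=1$, $\kappa_F=\kappa_H=f'(c_F)$ and $\varepsilon\to0$.

Put $\delta=z_1-c$ and suppose $z_1\in A$; the other case is symmetric. Both envelopes are affine on $[z_1,b]$. Evaluating all functions at $z_1$, the areas above them give
\[
\frac{b-z_1}2=M_{F_k}=\frac{(1-H_k)M_{H_k}-E}{1-H_k+E'} .
\]
Hence $(1-H_k)(M_{H_k}-M_{F_k})=M_{F_k}E'+E$.

The envelope $\psi$ is affine on $[z_2,z_1]$, and $E$ has a double zero at $z_2$. So $E(z_1)=O(\delta^3)$. By Lemma \ref{lm:gap}(b) and \eqref{eq:theta},
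\[
E'(z_1)=f'(c_F)\big(\alpha_2d_1+d_1^2/2\big)+o(\delta^2)=\big(\theta+o(1)\big)f'(c_F)\,\delta^2 .
\]
By \eqref{eq:sync}, $M_{F_k}/(1-H_k)\to1/(2f(c_F))$. Therefore
\[
M_{H_k}(z_1)-M_{F_k}(z_1)=\big(\theta+o(1)\big)\frac{f'(c_F)}{2f(c_F)}\,\delta^2>0 .
\]
Since $2/\theta=2(3+\sqrt3)$, this is the claim. \qed

\section*{Appendix C: Proofs for Section \ref{sec:ext}}
\subsection*{C1: Proof of Proposition \ref{prop:multi}}

Appendix B1 does not use unimodality. The zeros of $f'h'$ divide $(0,1)$ into finitely many open intervals. Fix one of them, $J$. By Lemma \ref{lm:sep}(a), accumulation points of $Z\cap J$ lie in $C$. If $f'<0$ or $h'<0$ on $J$, Lemma \ref{lm:sep} shows that $Z\cap J$ is finite.

Otherwise $W$ is nondecreasing on $J\cap(0,b)$. It is nonnegative on $Z\cap J$, since $W=ED''$ on $A$ and $W=DE''$ on $B$. Let $z\in Z\cap J$, and let $x>z$ be a point of $C$ in the closure of $J$. Then $W(x-)=0$, so Lemma \ref{lm:lyap} gives $D=E=0$ on $[z,x]$.

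Thus $C\cap J$ is an interval, possibly empty, and every other point of $Z\cap J$ lies above it. Those other points alternate. They can accumulate only at the top of this interval or, if it is empty, at the bottom of $J$. The proof of Lemma \ref{lm:gap} applies to any such sequence and gives \eqref{eq:rho}. \qed

\subsection*{C2: Proof of Proposition \ref{prop:N}}

I suppress the index of the sequence. Limits are taken along it, and all claims hold far enough along it. Let $G_i$ be sender $i$'s equilibrium distribution and $D_i$ its slack. Put $R_i=\prod_{j\ne i}G_j$ and $R_i^0=\prod_{j\ne i}F_j$. Let $b$ be the largest point in any support.

\emph{Step 1: Prices.} By Lemmas \ref{lm:dual} and \ref{lm:ties}, sender $i$'s payoff equals $\int p_i\,dF_i$ for some continuous, convex, nondecreasing $p_i\ge R_i$. Her payoff is at most $\int R_i\,dG_i\le\int p_i\,dG_i\le\int p_i\,dF_i$, so all these are equal. It follows that:
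\begin{itemize}
\item ties for first place have probability zero;
\item $p_i=R_i$ on $\supp G_i$, since $\{p_i=R_i\}$ is closed;
\item $p_i$ is affine on each cell of $G_i$.
\end{itemize}
Payoffs tend to $1/N$. By Lemma \ref{lm:compact}, any subsequential limit $p$ of $p_i$ satisfies $p\ge(G^*)^{N-1}$ and $1/N\ge\int p\,dF\ge\int p\,dG^*\ge1/N$. So $p=(G^*)^{N-1}$ on $[0,b_*]$, and $p$ is affine on $(c_*,1)$.

This limit is $C^1$ with positive slope on $(0,1)$. By convexity, the one-sided slopes of every $p_i$ converge to $p'$ locally uniformly. Since $p_i(b)=1$ for some $i$, we also have $b\to b_*$.

Fix a small $s>0$. On $[s,b]$, all $G_i$ are positive. The slopes of the functions $\log p_i$ are at least a fixed $\gamma>0$ there, and they differ across senders by at most $\eta\to0$.

\emph{Step 2: $p_i=R_i$ on $[2s,b]$ for every $i$.} Suppose $G_i$ has an atom at $x\in(s,b]$. For each $j\ne i$, the function $R_j$ jumps at $x$. So $p_j>R_j$ just below $x$, and $G_j$ has no mass there. Nor does $G_j$ have an atom at $x$, since ties do not occur. Hence $R_i$ is constant on some interval $(x-\delta,x]$. This is impossible, because $p_i\ge R_i$ is strictly increasing and $p_i(x)=R_i(x)$.

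Let $\Pi=\prod_jG_j$. The functions $e_j=\log(p_jG_j/\Pi)$ are thus continuous and nonnegative on $(s,b]$, and $e_j$ vanishes on $\supp G_j$. Each support meets $(s,2s)$. Suppose $e_i$ is positive at a point of $[2s,b]$. Let $x$ be the preceding zero of $e_i$, and let $x'$ be the next zero, or $b$ if there is none.

On $[x,x']$ the cdf $G_i$ is constant, so $\Pi(y)/\Pi(x)\le p_i(y)/p_i(x)$. For $y\in[x,x']\cap\supp G_j$, it follows that
\[
\log\frac{G_j(y)}{G_j(x)}\le\log\frac{\Pi(y)}{\Pi(x)}-\log\frac{p_j(y)}{p_j(x)}\le\eta(y-x).
\]
The bound $\eta(y-x)$ extends to all $y\in[x,x']$, since $G_j$ is constant off its support. So $\log\Pi$ rises by at most $N\eta(x'-x)<\gamma(x'-x)$ on $[x,x']$. Hence $e_j(x')>0$ for every $j$. This contradicts the choice of $x'$, because $b$ lies in some support.

Consequently $G_i=(p_1\cdots p_N)^{1/(N-1)}/p_i$ on $[2s,b]$. In particular, the $G_i$ are uniformly Lipschitz there.

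\emph{Step 3: every $D_i$ vanishes on $[3s,c_*-s]$.} I use a doubling argument as in \citet{PQS2007}. Let $\lambda(x)=\max_iD_i(x)^{1/3}$, and let $\bar\lambda\to0$ be its maximum on $[0,c_*]$. Suppose that, along a subsequence, $\lambda(x)>0$ at some $x\in[3s,c_*-s]$.

Put $K=\bar\lambda^{-1/2}$. Whenever some $x'$ within $K\lambda(x)$ of $x$ has $\lambda(x')>2\lambda(x)$, move to $x'$. The total displacement is at most $2K\bar\lambda\to0$. The process stops at a point $x_0$ with $\lambda_0=\lambda(x_0)>0$. Pass to a subsequence along which $x_0\to x_\infty\in(0,c_*)$. For $|t|\le K$ define
\[
u_i(t)=\lambda_0^{-3}D_i(x_0+\lambda_0t)\in[0,8],\qquad V_i(t)=\lambda_0^{-2}(R_i^0-p_i)(x_0+\lambda_0t).
\]
Telescoping $R_i^0-R_i$ gives $V_i=\sum_{j\ne i}a_{ij}u_j'$. Each $a_{ij}$ is a product of $N-2$ of the cdfs. The $a_{ij}$ are uniformly Lipschitz and tend to $a=F(x_\infty)^{N-2}>0$.

Integration by parts bounds the integrals of $V_i$ over intervals of length at most $1$. Also $V_i''$ is bounded above, because $p_i$ is convex. A concave function with bounded integrals over subintervals is bounded and Lipschitz away from the endpoints. Subtracting a quadratic locally, we find that $V_i$ and $V_i'$ are uniformly bounded on $|t|\le K-3$. The matrix with zero diagonal and all other entries equal to $a$ is invertible. So the $u_j'$ are also uniformly bounded and Lipschitz.

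A subsequential limit consists of bounded functions $u_i\ge0$ on $\mathbb R$ with $\max_iu_i(0)=1$. Their first and second derivatives are bounded, and $V_i=a\sum_{j\ne i}u_j'$. Moreover, with $\kappa=(F^{N-1})''(x_\infty)>0$, the measure $\kappa-V_i''$ is nonnegative and vanishes where $u_i>0$. As in Lemma \ref{lm:lyap},
\[
L=\sum_iu_iV_i'-\frac a2\sum_i\sum_{j\ne i}u_i'u_j'\qquad\text{satisfies}\qquad L'=\kappa\sum_iu_i .
\]
Since $L$ is bounded, each $u_i$ is integrable. So $u_i$ and $u_i'$ tend to $0$ at $\pm\infty$, and therefore so does $L$. As $L$ is nondecreasing, it vanishes identically. Then every $u_i$ is zero, a contradiction.

\emph{Step 4: Leaving full disclosure.} Let $[3s,c]$ be the largest interval starting at $3s$ on which every $D_i$ vanishes. The slack of $G^*$ is positive on $(c_*,1)$, and $D_i>0$ on $[b,1)$. Together with Step 3 for arbitrarily small $s$, this shows that $c\to c_*$. Every zero of any $D_i$ in $(c,1)$ also tends to $c_*$.

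Suppose every sender has finitely many cells. Just above $c$, each $D_i$ is then either positive or identically zero. Let $P\ne\emptyset$ be the set of senders for whom it is positive. Put $\ell_j=\log(F_j/G_j)$, which has the sign of $D_j'$. By Step 2,
\begin{equation}\label{eq:ell}
\sum_{j\ne i}\ell_j=\log(R_i^0/p_i).
\end{equation}
Feasibility gives $\ell_j'(c+)\ge0$ for every $j$. Since $p_i$ is convex and equals $R_i^0$ just below $c$, the right side of \eqref{eq:ell} has a nonpositive right derivative at $c$. So all these derivatives vanish. Hence $p_i\ge\tau_i$, with equality just above $c$ when $i\in P$.

We have $\log(R_i^0/\tau_i)(c+t)=\kappa_it^2/2+o(t^2)$, where all the $\kappa_i$ tend to one limit $\kappa_*>0$. Summing \eqref{eq:ell} over $i\in P$ gives
\[
(|P|-1)\sum_j\ell_j(c+t)=\sum_{i\in P}\kappa_i\,\frac{t^2}2+o(t^2).
\]
If some $i$ were outside $P$, then \eqref{eq:ell} would give $\sum_j\ell_j(c+t)\le\kappa_it^2/2+o(t^2)$. This requires $\sum_{j\in P}\kappa_j\le(|P|-1)\kappa_i$, which eventually fails. So $P$ contains every sender.

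Suppose some $D_i$ has a zero in $(c,b)$, and let $z$ be the lowest such zero over all senders. Then $z-c\to0$, and $p_i=\tau_i$ on $[c,z]$ for all $i$. Solving \eqref{eq:ell} shows that $\ell_j''\to\kappa_*/(N-1)>0$ uniformly on $[c,z]$. So every $D_j$ is strictly increasing on $[c,z]$, a contradiction.

Therefore $p_i=\tau_i$ on $[c,b]$ for every $i$. The equations $p_i(b)=R_i(b)=1$ and $D_i(c)=0$ are then exactly \eqref{eq:N}. \qed

\end{document}
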